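\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{The forbidden minors for infinite tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite cardinal $\mu$ we determine the forbidden minors for having a tree-decomposition into parts of size at most $\mu$. They are ladder systems on stationary sets and certain bipartite graphs at singular cardinals. The same theorem covers finite parts, where it reduces to Pitz's characterisation of the graphs with normal spanning trees. We also prove the analogue of Halin's normal spanning tree conjecture for every infinite colouring number.
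\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite tree-width}

Let $\kappa$ be an infinite cardinal. A graph has \emph{tree-width ${<}\kappa$} if it has a tree-decomposition, over an ordinary graph-theoretic tree, all of whose parts have fewer than $\kappa$ vertices. This property passes to minors. What are its forbidden minors?

For finite bounds on the size of the parts, the grid theorem \cite{GMV} gives an approximate answer. For $\kappa=\aleph_0$ the question is due to Halin \cite[Problem~7.3]{Halin}, because the connected graphs of tree-width ${<}\aleph_0$ are exactly those with a normal spanning tree (this follows from a theorem of Jung \cite{Jung}; see \cite[\S2]{AJKP}). Pitz \cite{Pitz} settled this case. He proved Halin's conjecture that a connected graph has a normal spanning tree precisely when all its minors have countable colouring number. Here a graph has \emph{colouring number at most $\kappa$} if its vertices can be well-ordered so that each has fewer than $\kappa$ earlier neighbours.

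For uncountable $\kappa$ no answer seems to be known, even for decompositions into countable parts. Cliques do not provide one, since K\v{r}\'i\v{z} and Thomas \cite[Theorem~4.2]{KT} found graphs of arbitrarily large tree-width without a subdivided uncountable clique. Nor does the colouring number. All minors of these graphs have colouring number at most $\aleph_1$, and this value is already attained by $K_{\aleph_0,\aleph_1}$, which decomposes into countable parts. In this paper we find the forbidden minors for all infinite values of the tree-width.

\subsection{A forbidden minor characterisation}

There are two kinds of obstruction, and each obstruction comes with a cardinal that measures it.

\begin{defn}\label{def:obs}
An \emph{obstruction of order $\lambda$} is one of the following graphs.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} If $\lambda$ is regular and uncountable, it is a \emph{$(\lambda,S)$-graph}. Its vertex set is $\lambda$, the set $S\subseteq\lambda$ is stationary and consists of ordinals of cofinality $\omega$, and the neighbours of each $s\in S$ below $s$ form a countable cofinal subset of $s$.
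\item\label{O2} If $\cf\lambda=\omega$, it is an \emph{irreducible $(\lambda,\lambda^+)$-graph}. This is a bipartite graph $(A,B)$ with $|A|=\lambda$ and $|B|=\lambda^+$ in which all vertices of $B$ have countably infinite degree, and for each $X\subseteq A$ with $|X|<\lambda$, at most $\lambda$ vertices of $B$ have infinitely many neighbours in $X$.
\end{enumerate}
\end{defn}

The \emph{quotient} of a graph by a partition of its vertex set has the classes as vertices, two classes being adjacent if some edge joins them. The classes need not be connected.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal that is regular or has countable cofinality. The following are equivalent for every graph $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ has tree-width ${<}\kappa$.
\item Every minor of $G$ has a partition into sets of size ${<}\kappa$ whose quotient has countable colouring number.
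\item No obstruction of order at least $\kappa$ is a minor of $G$.
\item No obstruction of order at least $\kappa$ is a minor of $G$ with countable branch sets.
\end{enumerate}
\end{theorem}

The theorem holds in ZFC, with no assumption on cardinal arithmetic. For $\kappa=\aleph_0$ it gives the forbidden minor characterisation in \cite{Pitz}. For $\kappa=\mu^+$ it characterises the graphs that decompose into parts of size at most $\mu$, for every infinite $\mu$. Let $\tw(G)$ denote the least infinite $\mu$ for which $G$ has such a decomposition.

\begin{cor}\label{cor:minmax}
Let $G$ be a graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tw(G)$ is uncountable, then it is the supremum of the orders of the obstructions that are minors of $G$.
\item If $\tw(G)$ is a successor cardinal $\lambda$, then $G$ has a subgraph $H$ with $|H|=\tw(H)=\lambda$.
\item Let $\kappa$ be as in Theorem~\ref{thm:main}. If $|G|$ is singular and all subgraphs of $G$ of smaller size have tree-width ${<}\kappa$, then so does $G$.
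\end{enumerate}
\end{cor}

Under a forcing axiom, a single family suffices for countable parts.

\begin{cor}\label{cor:MM}
Assume Martin's Maximum. A graph has a tree-decomposition into countable parts if and only if it has no $(\omega_1,S)$-graph as a minor.
\end{cor}

\subsection{Halin's conjecture at every cardinal}

Halin's conjecture also raises the opposite question: which structure is forced by an uncountable bound on the colouring numbers of all minors? A \emph{normal tree order} of a graph is a partial order on its vertices with a least element, in which the predecessors of each vertex are well-ordered and adjacent vertices are comparable \cite{BD}.

\begin{theorem}\label{thm:col}
The following are equivalent for every infinite cardinal $\kappa$ and every connected graph $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every minor of $G$ has colouring number at most $\kappa$.
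\item $V(G)$ has a well-order such that, for every initial segment $U$, each component of $G-U$ has fewer than $\kappa$ neighbours in $U$.
\end{enumerate}
If $\kappa$ is regular, they are also equivalent to the following.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $G$ has a normal tree order in which every vertex has fewer than $\kappa$ predecessors.
\end{enumerate}
For every singular $\kappa$, some connected graph satisfies \textup{(i)} but not \textup{(iii)}.
\end{theorem}

For $\kappa=\aleph_0$, the down-closures of the vertices in (iii) form a tree-decomposition into finite parts. So Theorem~\ref{thm:col} contains Halin's conjecture.

\subsection{Relation to earlier work}

The closest results are those of Pitz \cite{Pitz} and their local version by Lorenz and Pitz \cite{LP}. Both concern $\kappa=\aleph_0$, and both proofs rest on normal partition trees without uncountable branches. Our graphs may contain large cliques, so we do not use partition trees. We do keep the plan of \cite{Pitz}, which is to exhaust the graph by a continuous chain of sets of small adhesion.

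The $(\lambda,S)$-graphs and $(\lambda,\lambda^+)$-graphs come from the characterisation of the colouring number by Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}. That certain $(\lambda,S)$-graphs have no decomposition into parts of size ${<}\lambda$ is due to Pitz \cite{PitzNote}, using a construction of Stone \cite{Stone}. Stationary sets play a related role in Pol's work on metric spaces \cite{Pol}. Examples of type \ref{O2} can be built from Shelah's scales, as in the work of Geschke, Kurkofka, Melcher and Pitz on end degrees \cite{GKMP}. What is new in Theorem~\ref{thm:main} is that there are no further obstructions.

Diestel \cite{DiestelTK} and Robertson, Seymour and Thomas \cite{RST} decomposed the graphs without a subdivided uncountable clique along trees of transfinite height. Applied to cliques of size $\kappa^+$, their results give Theorem~\ref{thm:col}(ii) with `at most $\kappa$' in place of `fewer than $\kappa$'. For $\kappa=\aleph_0$, a well-ordering condition of this kind is used by Bowler and Reich \cite{BR}.

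Three of our tools adapt known ideas. Lemma~\ref{lem:singular} is a version of Shelah's singular compactness argument \cite{ShelahSC}, in the form used in \cite{BCKR,Pitz}. The rankings of Section~\ref{sec:rank} are an infinite form of the vertex rankings that define tree-depth \cite{NO}. The proof of Lemma~\ref{lem:thin} is modelled on Shelah's use of club guessing to find strongly increasing subsequences; see \cite[\S2]{AM}.

\subsection{Organisation of this paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tame} develops the chains used in both main proofs. Theorem~\ref{thm:col} is proved in Section~\ref{sec:col}. Section~\ref{sec:rank} shows how to assemble a tree-decomposition along a chain, and Section~\ref{sec:find} finds an obstruction when no suitable chain exists. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}, and its corollaries in Section~\ref{sec:cor}.

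\section{Preliminaries}\label{sec:prelim}

For graph theory we refer to \cite{Diestel}, and for set theory to \cite{Jech}. Branch sets of minors may be infinite. Throughout, $G$ is a graph with vertex set $V$ and $\kappa$ is an infinite cardinal. A set is \emph{small} if its size is less than $\kappa$.

\subsection{Adhesion sets}

We identify components with their vertex sets. The \emph{adhesion sets} of $U\subseteq V$ are the neighbourhoods $N(D)\subseteq U$ of the components $D$ of $G-U$. Let $U\subseteq U'$, let $D'$ be a component of $G-U'$, and let $D$ be the component of $G-U$ that includes $D'$. Then
\begin{gather}
N(D')\cap U\subseteq N(D)\quad\text{and}\quad N(D')\setminus U\subseteq D, \label{eq:nbr}\\
D'=D\quad\text{if } N(D')\subseteq U \text{ or } D\cap U'=\emptyset. \label{eq:same}
\end{gather}
A \emph{connector} in $D$ for a set $A\subseteq N(D)$ is a connected subset of $D$ containing a neighbour of every vertex in $A$. If $A$ is infinite, it has a connector of size at most $|A|$.

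\subsection{Chains and stationary sets}

A \emph{chain} is a transfinite sequence $(U_i)$ of sets that increases under inclusion, with $U_0=\emptyset$ and $U_\ell=\bigcup_{i<\ell}U_i$ at all limits $\ell$. Its \emph{layers} are the sets $U_{i+1}\setminus U_i$. A chain of subsets of $V$ is \emph{smooth at} a limit $\ell$ if each adhesion set of $U_\ell$ is included in $U_i$ for some $i<\ell$.

We use the following standard fact. Let $\lambda$ be regular and uncountable, and let $H$ be the union of a chain $(H_\alpha)_{\alpha<\lambda}$ of sets of size ${<}\lambda$. If $F$ assigns to each element of $H$ a subset of $H$ of size ${<}\lambda$, then $H_\alpha$ is closed under $F$ for club many $\alpha$.

\begin{lemma}\label{lem:recognise}
Let $\lambda$ be regular and uncountable, and let $(H_\alpha)_{\alpha<\lambda}$ be a chain of vertex sets of size ${<}\lambda$ in a graph $H$. Suppose that for stationarily many $\alpha$ of cofinality $\omega$, some vertex $b_\alpha\in H_{\alpha+1}\setminus H_\alpha$ has a neighbour in $H_\alpha\setminus H_\beta$ for every $\beta<\alpha$. Then some subgraph of $H$ is an obstruction of order $\lambda$.
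\end{lemma}

\begin{proof}
Well-order $\bigcup_\alpha H_\alpha$ layer by layer, with each $b_\alpha$ first in its layer. The order type is $\lambda$, so we may identify this set with $\lambda$. Then $H_\alpha=\alpha$ for club many $\alpha$. Hence there is a stationary set $S$ of ordinals $\alpha$ of cofinality $\omega$ such that $b_\alpha=\alpha$ and the lower neighbours of $\alpha$ are cofinal in $\alpha$. For each $\alpha\in S$, delete its edges to all lower neighbours outside a countable cofinal set of them.
\end{proof}

We also need Shelah's club guessing theorem \cite{ShelahCA}; see \cite[Theorem~2.17]{AM}.

\begin{theorem}[Shelah]\label{thm:guess}
For every infinite regular cardinal $\theta$ there is a family $\mathcal C$ of at most $\theta^{++}$ subsets of $\theta^{++}$, each of order type $\theta$, such that every club in $\theta^{++}$ includes a member of $\mathcal C$.
\end{theorem}

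\section{Chains of sets of small adhesion}\label{sec:tame}

\subsection{Tame sets}

Call $U\subseteq V$ \emph{tame} if all its adhesion sets are small. Small sets are tame, and so is $V$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The union of two tame sets is tame.
\item If $U$ is the union of an increasing sequence $(W_j)_{j<\kappa^+}$ of tame sets, then every adhesion set of $U$ is an adhesion set of some $W_j$. In particular, $U$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:nbr}. For (b), let $D$ be a component of $G-U$. By \eqref{eq:nbr}, every $N(D)\cap W_j$ is small. Any $\kappa$ vertices of $U$ lie in a common $W_j$, so $N(D)$ is small and hence lies in some $W_j$. Now apply \eqref{eq:same}.
\end{proof}

\subsection{Contracting along a chain}

Our chains will run inside a given tame set $\Omega$, while the branch sets of our minors may leave it. The \emph{shadow} of $B\subseteq V$ in $\Omega$ is
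\[
\sh(B)=(B\cap\Omega)\cup\bigcup\{N(D): D\text{ is a component of $G-\Omega$ that meets }B\}.
\]
If $\lambda\geq\kappa$ is regular and $|B|<\lambda$, then $|\sh(B)|<\lambda$.

\begin{lemma}\label{lem:contract}
Let $\Omega$ be tame, let $\lambda$ be regular and uncountable, and let $(U_\alpha)_{\alpha<\lambda}$ be a chain of subsets of $\Omega$ of size ${<}\lambda$. Let $S\subseteq\lambda$. For $\alpha\in S$ let $D_\alpha$ be a component of $G-U_\alpha$, and let $B_\alpha\subseteq D_\alpha$ be a non-empty connected set with $\sh(B_\alpha)\subseteq U_{\alpha+1}$. Suppose that for each $\alpha\in S$, either $N(D_\alpha)$ is not small, or $\alpha$ is a limit and no $U_\beta$ with $\beta<\alpha$ includes $N(D_\alpha)$. Then the sets $B_\alpha$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $v\in B_\beta\cap B_\alpha$ with $\beta<\alpha$. Since $B_\beta\cap\Omega\subseteq U_\alpha$ and $v\notin U_\alpha$, the vertex $v$ lies in a component $D$ of $G-\Omega$. We have $N(D)\subseteq\sh(B_\beta)\subseteq U_{\beta+1}\subseteq U_\alpha$, so $D=D_\alpha$ by \eqref{eq:same}. Thus $N(D_\alpha)$ is small and included in $U_{\beta+1}$, a contradiction.
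\end{proof}

In this situation, the \emph{$S$-contraction} is the minor $H$ of $G$ whose branch sets are the $B_\alpha$ for $\alpha\in S$ and the singletons of all other vertices in $\bigcup_\alpha U_\alpha$, with all the edges that $G$ provides. Write $b_\alpha$ for the vertex with branch set $B_\alpha$. Let $H_\alpha$ consist of the $b_\beta$ with $\beta\in S\cap\alpha$ and those singleton branch sets that lie in $U_\alpha$. Then $(H_\alpha)_{\alpha<\lambda}$ is a chain of sets of size ${<}\lambda$ with union $V(H)$, and $b_\alpha\in H_{\alpha+1}\setminus H_\alpha$. As $B_\alpha\cap\Omega\subseteq U_{\alpha+1}\setminus U_\alpha$, every $u\in\bigcup_\beta U_\beta$ satisfies
\begin{equation}\label{eq:layers}
u\in U_\alpha\iff\text{the branch set containing $u$ belongs to }H_\alpha .
\end{equation}

\subsection{Singular cardinals}

A \emph{cover} of an infinite set $W\subseteq V$ is a family of at most $|W|$ small subsets of $W$ such that each adhesion set of $W$ is included in one of them.

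\begin{lemma}\label{lem:singular}
Let $\Omega$ be tame, and let $X\subseteq\Omega$ have singular size $\lambda>\kappa$. Suppose that whenever $\kappa\leq\nu<\lambda$, each subset of $\Omega$ of size $\nu$ is included in a tame subset of $\Omega$ of size $\nu$. Then there is a chain $(U_i)_{i<\cf\lambda}$ of tame subsets of $\Omega$ of size ${<}\lambda$ whose union includes $X$.

If in addition all infinite tame sets of size ${<}\lambda$ have covers, then the chain can be chosen smooth at every limit $\ell<\cf\lambda$.
\end{lemma}

\begin{proof}
Let $X=\{x_k:k<\lambda\}$. Fix a continuous increasing sequence $(\lambda_i)_{i<\cf\lambda}$ of cardinals with limit $\lambda$ such that $\lambda_0$ exceeds both $\kappa$ and $\cf\lambda$.

By recursion on $j<\kappa^+$ we choose, for all $i<\cf\lambda$, a tame set $W_{i,j}\subseteq\Omega$ of size $\lambda_i$ and a list $(P^k_{i,j})_{k<\lambda_i}$ of small subsets of $W_{i,j}$. The list contains all singletons of $W_{i,j}$, and under the additional hypothesis also all members of a cover of $W_{i,j}$. We require that
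\[
W_{i,j}\supseteq\{x_k:k<\lambda_i\}\cup\bigcup\{P^k_{i',j'}: i'<\cf\lambda,\ j'<j,\ k<\min(\lambda_i,\lambda_{i'})\}.
\]
This is possible because the right-hand side has size $\lambda_i$.

Then $W_{i',j'}\subseteq W_{i,j}$ whenever $i'\leq i$ and $j'<j$. Put $U_0=\emptyset$, and $U_i=\bigcup_{j<\kappa^+}W_{i,j}$ for $i>0$. These sets increase with $i$, have size ${<}\lambda$, and together include $X$. They are tame by Lemma~\ref{lem:tame}(b).

Let $\ell<\cf\lambda$ be a limit. Every $k<\lambda_\ell$ is less than $\lambda_i$ for some $0<i<\ell$, and then $P^k_{\ell,j}\subseteq W_{i,j+1}\subseteq U_i$ for all $j$. Applied to the singletons, this gives $U_\ell=\bigcup_{i<\ell}U_i$. Applied to the covers it gives smoothness at $\ell$, since every adhesion set of $U_\ell$ is one of some $W_{\ell,j}$ by Lemma~\ref{lem:tame}(b).
\end{proof}

\section{Minors of bounded colouring number}\label{sec:col}

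\subsection{A decomposition lemma}

\begin{lemma}\label{lem:colchain}
Suppose that every minor of $G$ has colouring number at most $\kappa$. Let $\Omega$ be tame, let $\lambda>\kappa$ be regular, and let $X_\alpha\subseteq\Omega$ have size ${<}\lambda$ for each $\alpha<\lambda$. Then there is a chain $(U_\alpha)_{\alpha<\lambda}$ of tame subsets of $\Omega$ of size ${<}\lambda$ with $X_\alpha\subseteq U_{\alpha+1}$ for all $\alpha$.
\end{lemma}

\begin{proof}
We first build a chain whose terms need not be tame. If $U_\alpha$ is tame, put $U_{\alpha+1}=U_\alpha\cup X_\alpha$. Otherwise choose a component $D_\alpha$ of $G-U_\alpha$ with at least $\kappa$ neighbours, a set $A_\alpha\subseteq N(D_\alpha)$ of size $\kappa$, and a connector $B_\alpha\subseteq D_\alpha$ for $A_\alpha$ of size at most $\kappa$. Put $U_{\alpha+1}=U_\alpha\cup X_\alpha\cup\sh(B_\alpha)$.

Let $S$ be the set of those $\alpha$ for which $U_\alpha$ is not tame. If some club avoids $S$, then the terms indexed by this club and by $0$ form the required chain. So suppose that $S$ is stationary. The sets $B_\alpha$ are disjoint by Lemma~\ref{lem:contract}.

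Contracting all of them might identify too many vertices of $A_\alpha$, so we make a selection. Define $R\subseteq S$ recursively by letting $\alpha\in S$ belong to $R$ if $\kappa$ vertices of $A_\alpha$ lie outside $\bigcup_{\beta\in R\cap\alpha}B_\beta$. Both $S'=R$ and $S'=S\setminus R$ have the following property:
\begin{equation}\label{eq:survive}
\text{for each $\alpha\in S'$, there are $\kappa$ vertices of $A_\alpha$ outside }\textstyle\bigcup_{\beta\in S'}B_\beta .
\end{equation}
For $S'=R$ this holds because $A_\alpha\subseteq U_\alpha$ avoids all $B_\beta$ with $\beta\geq\alpha$. For $S'=S\setminus R$ it holds because $\kappa$ vertices of $A_\alpha$ lie in sets $B_\beta$ with $\beta\in R$.

Let $S'$ be one of these two sets that is stationary, and let $H$ be the $S'$-contraction. By \eqref{eq:survive}, each $b_\alpha$ with $\alpha\in S'$ has $\kappa$ neighbours in $H_\alpha$. Well-order $V(H)$ so that each vertex has fewer than $\kappa$ earlier neighbours. For club many $\alpha$, and hence for some $\alpha\in S'$, the set $H_\alpha$ contains all earlier neighbours of its elements. As $b_\alpha\notin H_\alpha$, all its neighbours in $H_\alpha$ precede it. This contradicts the choice of the well-order.
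\end{proof}

\subsection{Proof of Theorem~\ref{thm:col}}

(i)$\Rightarrow$(ii). We show by induction on $\lambda=|\Omega|$ that every tame set $\Omega$ has a well-order whose initial segments are all tame. The case $\Omega=V$ is (ii). If $\lambda\leq\kappa$, any well-order of type $\lambda$ will do.

If $\lambda>\kappa$, then $\Omega$ is the union of a chain $(U_i)_{i<\cf\lambda}$ of tame sets of size ${<}\lambda$. For regular $\lambda$ this is Lemma~\ref{lem:colchain}. For singular $\lambda$ it is Lemma~\ref{lem:singular}, whose hypothesis follows by applying Lemma~\ref{lem:colchain} to $\nu^+$ with the given set as $X_0$. Order $\Omega$ layer by layer, using on $U_{i+1}\setminus U_i$ the well-order of $U_{i+1}$ provided by induction. Each proper initial segment is the union of some $U_i$ and an initial segment of $U_{i+1}$. So it is tame by Lemma~\ref{lem:tame}(a).

(ii)$\Rightarrow$(i). For $v\in V$ let $D_v$ be the component containing $v$ of the graph $G-\{u:u<v\}$. Order the branch sets of a minor by their least vertices. A branch set with least vertex $v$ lies in $D_v$. Any earlier branch set adjacent to it meets $D_v\cup N(D_v)$ and is not included in $D_v$, so it meets $N(D_v)$. There are fewer than $\kappa$ such branch sets.

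(ii)$\Rightarrow$(iii) for regular $\kappa$. Write $u\trianglelefteq v$ if $v\in D_u$. If $u<u'$, then $D_{u'}$ is either included in $D_u$ or disjoint from it. Hence $\trianglelefteq$ is a partial order in which the predecessors of any vertex are well-ordered. The first vertex of $G$ is its least element, and any edge $uv$ with $u<v$ satisfies $u\trianglelefteq v$. So $\trianglelefteq$ is a normal tree order. If $u\triangleleft v$, then $D_v\subsetneq D_u$, so $D_u$ contains some $w\in N(D_v)$, that is, $u\trianglelefteq w$. Thus the predecessors of $v$ lie in the down-closures of fewer than $\kappa$ vertices $w<v$. By induction and regularity, they form a small set.

(iii)$\Rightarrow$(ii). Well-order $V$ level by level. Let $U$ be an initial segment and $D$ a component of $G-U$. Let $t$ be minimal in $D$ in the tree order. Since $D$ is connected and adjacent vertices are comparable, $t$ is the least element of $D$. As $U$ is down-closed, $N(D)$ consists of predecessors of $t$.

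Finally, let $\kappa$ be singular. Take a complete graph on a set $A$ of size $\kappa$. For every $Y\subseteq A$ of size $\cf\kappa$, add $\kappa^+$ new vertices with neighbourhood $Y$. Listing $A$ in type $\kappa$, followed by the new vertices, shows that (ii) holds. In a tree order as in (iii), the set $A$ would be linearly ordered in type $\kappa$. Let $Y$ be cofinal in $A$ and of size $\cf\kappa$. At most $\kappa$ vertices lie below members of $Y$. So some new vertex with neighbourhood $Y$ lies above all of $Y$, and hence has at least $\kappa$ predecessors. Thus (iii) fails. \qed

\section{From smooth chains to tree-decompositions}\label{sec:rank}

\subsection{Rankings}

It is easier to glue the following labellings than to glue tree-decompositions.

\begin{defn}
A \emph{ranking} of $U\subseteq V$ is a map $r\colon U\to\N$ such that
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for every connected set $C\subseteq V$ meeting $U$, the vertices of least rank in $C\cap U$ form a small set, and
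\item\label{R2} $r$ is bounded on every adhesion set of $U$.
\end{enumerate}
A set is \emph{rankable} if it has a ranking.
\end{defn}

Every small set is rankable, by a constant map.

\begin{lemma}\label{lem:ranktw}
The graph $G$ has tree-width ${<}\kappa$ if and only if $V$ is rankable. In this case every minor of $G$ has tree-width ${<}\kappa$, and has a partition into small sets whose quotient has countable colouring number.
\end{lemma}

\begin{proof}
Given a rooted tree-decomposition into small parts, let $r(v)$ be the least depth of a node whose part contains $v$. The nodes whose parts meet a connected set $C$ form a subtree. The vertices of least rank in $C$ all lie in the part of the lowest node of this subtree. So $r$ is a ranking of $V$.

Conversely, let $r$ rank $V$. Consider the pairs $(k,C)$ where $k\in\N$ and $C$ is a component of $G-\{v:r(v)<k\}$. Make $(k+1,C')$ a child of $(k,C)$ if $C'\subseteq C$, and make all pairs $(0,C)$ children of a new root. The \emph{block} of $(k,C)$ is $\{v\in C:r(v)=k\}$. The blocks are small by \ref{R1}, and the non-empty ones partition $V$. If $uv$ is an edge with $r(u)\leq r(v)$, then the node whose block contains $u$ lies on the path from the root to the node whose block contains $v$. Hence, assigning to each node the union of the blocks on its path to the root defines a tree-decomposition into small parts. Moreover, ordering the blocks level by level shows that their quotient has countable colouring number.

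Finally, a ranking of $V$ yields a ranking of the vertex set of any minor: give each branch set the least rank of its vertices.
\end{proof}

\begin{lemma}\label{lem:cover}
Every rankable set is tame, and every infinite rankable set has a cover.
\end{lemma}

\begin{proof}
Let $r$ rank $U$. For $v\in U$ let $P(v)$ be the set of all $u\in U$ for which $G$ contains a $u$--$v$ path on which no vertex of $U$ has rank less than $r(u)$. All such $u$ satisfy $r(u)\leq r(v)$. For fixed $k$, the paths belonging to the vertices of rank $k$ in $P(v)$ have a connected union, in which these vertices have least rank. So $P(v)$ is a finite union of small sets by \ref{R1}, and hence small.

By \ref{R2}, each non-empty adhesion set $N(D)$ contains a vertex $v$ of maximum rank. Paths through $D$ show that $N(D)\subseteq P(v)$.
\end{proof}

\subsection{A gluing lemma}

\begin{lemma}\label{lem:glue}
Let $(W_i)_{i<\sigma}$ be rankable sets, and put $U_i=\bigcup_{j<i}W_j$ for $i\leq\sigma$. If the chain $(U_i)_{i\leq\sigma}$ is smooth at every limit $\ell\leq\sigma$ of cofinality $\omega$, then $U_\sigma$ is rankable.
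\end{lemma}

\begin{proof}
Write $L_i=W_i\setminus U_i$ for the layers. We first show that for every $i\leq\sigma$ and every component $D$ of $G-U_i$, the set $N(D)$ meets only finitely many layers. Otherwise it meets $L_{i_0},L_{i_1},\dots$ for some $i_0<i_1<\cdots$ with supremum $\ell\leq i$. By \eqref{eq:nbr}, the component of $G-U_\ell$ that includes $D$ has neighbours in all these layers. This contradicts smoothness at $\ell$.

Let $r_i$ rank $W_i$. We define $r$ on $U_\sigma$ layer by layer. For each component $D$ of $G-U_i$ choose $n_i(D)\in\N$ larger than all values of $r$ on $N(D)$, and put
\[
r(v)=n_i(D)+r_i(v)\qquad\text{for }v\in L_i\cap D.
\]
To see that $n_i(D)$ exists, fix $j<i$. By \eqref{eq:nbr}, the set $N(D)\cap L_j$ lies within a single component of $G-U_j$, and also within a single adhesion set of $W_j$. So $r$ is bounded on it. As $N(D)$ meets only finitely many layers, $r$ is bounded on $N(D)$. For $i=\sigma$ the same argument proves \ref{R2}.

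For \ref{R1}, let $C$ be a connected set meeting $U_\sigma$, and let $L_i$ be the first layer it meets. Suppose that $v\in C\cap L_j$ with $j>i$, and let $D$ be the component of $G-U_j$ containing $v$. Since $C$ meets both $D$ and $U_j$, it contains a vertex of $N(D)$, and this vertex has smaller rank than $v$. So all vertices of least rank in $C\cap U_\sigma$ lie in $C\cap L_i=C\cap W_i$. As $C$ lies in one component of $G-U_i$, the maps $r$ and $r_i$ differ by a constant on this set. Now \ref{R1} for $r_i$ completes the proof.
\end{proof}

\section{Finding the obstructions}\label{sec:find}

In this section and the next, we say that $G$ \emph{contains} an obstruction if it has that obstruction as a minor with countable branch sets.

\subsection{Regular cardinals}

If $G$ contains no $(\lambda,S)$-graph, then any recursive construction of length $\lambda$ can be made smooth almost everywhere.

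\begin{lemma}\label{lem:ladder}
Let $\lambda\geq\kappa$ be regular and uncountable, and suppose that $G$ contains no obstruction of order $\lambda$. Let $\Omega$ be tame. For each $\alpha<\lambda$ and each $U\subseteq\Omega$ of size ${<}\lambda$, let a set $\Phi_\alpha(U)$ of size ${<}\lambda$ with $U\subseteq\Phi_\alpha(U)\subseteq\Omega$ be given. Then there are a chain $(U_\alpha)_{\alpha<\lambda}$ and a club $C\subseteq\lambda$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $\alpha$ we have $U_{\alpha+1}=\Phi_\alpha(U'_\alpha)$ for some set $U'_\alpha\supseteq U_\alpha$, and
\item the chain is smooth at every $\alpha\in C$ of cofinality $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the chain recursively, together with a set $S\subseteq\lambda$. Put $\alpha$ into $S$ if $\cf\alpha=\omega$ and the chain is not smooth at $\alpha$. In this case there are a component $D_\alpha$ of $G-U_\alpha$ and a countable set $A_\alpha\subseteq N(D_\alpha)$ that is included in no $U_\beta$ with $\beta<\alpha$. Choose a countable connector $B_\alpha\subseteq D_\alpha$ for $A_\alpha$, and put $U'_\alpha=U_\alpha\cup\sh(B_\alpha)$. For $\alpha\notin S$ put $U'_\alpha=U_\alpha$. In both cases let $U_{\alpha+1}=\Phi_\alpha(U'_\alpha)$.

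Lemma~\ref{lem:contract} applies, and the $S$-contraction $H$ has countable branch sets. By \eqref{eq:layers}, each $b_\alpha$ has a neighbour in $H_\alpha\setminus H_\beta$ for every $\beta<\alpha$. So $S$ is not stationary, by Lemma~\ref{lem:recognise}. Let $C$ be a club that avoids $S$.
\end{proof}

\subsection{Cardinals of countable cofinality}

Let $\cf\lambda=\omega$ and $|A|=\lambda$. An \emph{exhaustion} of $A$ is a sequence $Z_0\subseteq Z_1\subseteq\cdots$ of sets of size ${<}\lambda$ with union $A$. It \emph{bounds} a set if one of its terms includes that set. We note:
\begin{equation}\label{eq:bound}
\text{any $\lambda$ subsets of $A$ of size ${<}\lambda$ are bounded by a common exhaustion.}
\end{equation}
Indeed, list them together with all singletons of $A$ as $(Y_\xi)_{\xi<\lambda}$. Take cardinals $\lambda_0<\lambda_1<\cdots$ with limit $\lambda$, and let $Z_k$ be the union of those $Y_\xi$ with $\xi<\lambda_k$ and $|Y_\xi|\leq\lambda_k$.

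The next lemma produces irreducible graphs. There may be far more than $\lambda^+$ sets $X$ to take care of, so we cannot treat them one at a time.

\begin{lemma}\label{lem:thin}
Let $\cf\lambda=\omega$ and $|A|=\lambda$, and let $(N_d)_{d\in\mathcal D}$ be a family of subsets of $A$. Suppose that every exhaustion of $A$ fails to bound $N_d$ for more than $\lambda$ indices $d$. Then there are distinct indices $d_\alpha$ and countably infinite sets $A_\alpha\subseteq N_{d_\alpha}$, for $\alpha<\lambda^+$, such that each $X\subseteq A$ with $|X|<\lambda$ has infinite intersection with $A_\alpha$ for at most $\lambda$ ordinals $\alpha$.
\end{lemma}

\begin{proof}
If $\lambda=\aleph_0$, then uncountably many $N_d$ are infinite, and there is nothing more to show. So let $\lambda$ be singular, and fix infinite cardinals $\lambda_0<\lambda_1<\cdots$ with limit $\lambda$. Write each ordinal $\eta<\lambda^+$ as $\bigcup_{n\in\N}I_{\eta,n}$ with $|I_{\eta,n}|\leq\lambda_n$. For each limit $\delta<\lambda^+$ fix a club $E_\delta\subseteq\delta$ of order type $\cf\delta$, and put
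\[
J_{\delta,n}=\bigcup_{\eta\in E_\delta}I_{\eta,n}\subseteq\delta .
\]
Since $\lambda$ is singular, we have $\cf\delta<\lambda$ and hence $|J_{\delta,n}|<\lambda$.

For $I\subseteq\lambda^+$ write $A[I]=\bigcup_{\beta\in I}A_\beta$. We choose $d_\alpha$ and $A_\alpha$ recursively so that
\begin{equation}\label{eq:avoid}
A_\alpha\cap A[J_{\delta,n}]\text{ is finite for all limits $\delta\leq\alpha$ and all $n\in\N$.}
\end{equation}
At step $\alpha$ the sets $A[J_{\delta,n}]$ in question are already defined and have size ${<}\lambda$. By \eqref{eq:bound}, some exhaustion $(Z_k)$ bounds them all. Choose a new index $d_\alpha$ such that $(Z_k)$ does not bound $N_{d_\alpha}$. Pick $a_k\in N_{d_\alpha}\setminus Z_k$ for every $k$, and let $A_\alpha=\{a_k:k\in\N\}$. This set is infinite and has finite intersection with each $Z_k$, so \eqref{eq:avoid} holds.

Suppose for a contradiction that $|X|<\lambda$ and that $\Gamma=\{\alpha: A_\alpha\cap X\text{ is infinite}\}$ is unbounded in $\lambda^+$. Let $\theta=|X|^+$ and $\rho=\theta^{++}$. Then $\theta$ is uncountable and $\rho<\lambda$. Let $\mathcal C$ be the family of subsets of $\rho$ from Theorem~\ref{thm:guess}.

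We define a continuous, strictly increasing sequence $(\xi_i)_{i<\rho}$ in $\lambda^+$, together with ordinals $\gamma_i\in\Gamma$. Start with $\xi_0=0$, and take suprema at limits. Suppose that $\xi_j$ is defined for all $j\leq i$. For $C\in\mathcal C$ and $n\in\N$ let
\[
K(C,i,n)=\bigcup\{I_{\xi_j,n}: j\in C,\ j\leq i\}.
\]
If there is a limit $\delta<\lambda^+$ with $K(C,i,n)\subseteq J_{\delta,n}$, select one. This selects at most $\rho$ ordinals in total. Choose $\gamma_i\in\Gamma$ above all of them and above $\xi_i$, and put $\xi_{i+1}=\gamma_i+1$.

The ordinal $\delta^*=\sup_{i<\rho}\xi_i<\lambda^+$ has cofinality $\rho$. So $\{i<\rho:\xi_i\in E_{\delta^*}\}$ is a club in $\rho$, and it includes some $C\in\mathcal C$. For this $C$ we have $K(C,i,n)\subseteq J_{\delta^*,n}$ for all $i$ and $n$. Hence an ordinal $\delta<\gamma_i$ was selected for $C$ and $n$ at every step $i$, and \eqref{eq:avoid} yields that
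\begin{equation}\label{eq:guessed}
A_{\gamma_i}\cap A[K(C,i,n)]\text{ is finite for all $i<\rho$ and $n\in\N$.}
\end{equation}

For $j\in C$ let $j'$ be the next element of $C$. As $\gamma_j<\xi_{j'}$, there is an $n$ with $\gamma_j\in I_{\xi_{j'},n}$. Since $\theta$ is regular and uncountable, the same $n$ works for all $j$ in some set $C^*\subseteq C$ of size $\theta$. If $j<i$ both lie in $C^*$, then $j'\leq i$, and so $\gamma_j\in K(C,i,n)$. By \eqref{eq:guessed}, for each $i\in C^*$ the infinite set $A_{\gamma_i}\cap X$ therefore has an element $x_i$ outside $\bigcup\{A_{\gamma_j}:j\in C^*,\ j<i\}$. These are $\theta$ distinct elements of $X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bipartite}
Let $\cf\lambda=\omega$, and suppose that $G$ contains no obstruction of order $\lambda$. Then every $U\subseteq V$ of size $\lambda$ has an exhaustion that bounds $N(D)$ for all but at most $\lambda$ components $D$ of $G-U$.
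\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:thin} gives distinct components $D_\alpha$ of $G-U$ and sets $A_\alpha\subseteq N(D_\alpha)$ for $\alpha<\lambda^+$. Contract a countable connector for $A_\alpha$ in each $D_\alpha$, and keep only its edges to $A_\alpha$. Together with $U$, the resulting vertices form an irreducible $(\lambda,\lambda^+)$-graph.
\end{proof}

\section{Proof of the forbidden minor characterisation}\label{sec:proof}

\subsection{Constructing the decomposition}

\begin{prop}\label{prop:rank}
Let $\kappa$ be regular or of countable cofinality, and suppose that $G$ contains no obstruction of order at least $\kappa$. Then for every tame set $\Omega$ and every $X\subseteq\Omega$ there is a rankable set $W$ with $X\subseteq W\subseteq\Omega$ and $|W|=|X|$.
\end{prop}

\begin{proof}
We use induction on $\lambda=|X|$, for all $\Omega$ simultaneously. If $\lambda<\kappa$, take $W=X$. So let $\lambda\geq\kappa$.

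\medskip
\noindent\emph{Case 1: $\lambda$ is regular and uncountable.}
Let $X=\{x_\alpha:\alpha<\lambda\}$. For $U\subseteq\Omega$ of size ${<}\lambda$, induction gives a rankable set $\Phi_\alpha(U)\subseteq\Omega$ of size ${<}\lambda$ that includes $U\cup\{x_\alpha\}$. Take $(U_\alpha)_{\alpha<\lambda}$ and $C$ from Lemma~\ref{lem:ladder}, and let $(\gamma_i)_{i<\lambda}$ enumerate $C$ in increasing order.

The sets $W_i=U_{\gamma_i+1}$ are rankable. For every limit $\ell<\lambda$ we have $\bigcup_{i<\ell}W_i=U_{\gamma_\ell}$ and $\cf\gamma_\ell=\cf\ell$. So the chain of their partial unions is smooth at all $\ell<\lambda$ of cofinality $\omega$. Since $\cf\lambda>\omega$, Lemma~\ref{lem:glue} shows that $W=\bigcup_{i<\lambda}W_i$ is rankable.

\medskip
\noindent\emph{Case 2: $\lambda$ is singular and $\cf\lambda>\omega$.}
Here $\lambda>\kappa$, by our assumption on $\kappa$. Both hypotheses of Lemma~\ref{lem:singular} hold. The first follows from the induction hypothesis and Lemma~\ref{lem:cover}. For the second, note that every tame set $Y$ of size ${<}\lambda$ is rankable, by the induction hypothesis with $Y$ in the roles of both $X$ and $\Omega$. If $Y$ is infinite, it therefore has a cover.

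We obtain a chain $(U_i)_{i<\cf\lambda}$ of tame subsets of $\Omega$ of size ${<}\lambda$ that is smooth at all limits below $\cf\lambda$ and whose union $W$ includes $X$. Its terms are rankable, as just observed. Since $\cf\lambda>\omega$, Lemma~\ref{lem:glue} applied to the sets $W_i=U_{i+1}$ shows that $W$ is rankable.

\medskip
\noindent\emph{Case 3: $\cf\lambda=\omega$.}
We first claim that for every $U\subseteq\Omega$ with $|U|\leq\lambda$ there are rankable sets $W_k(U)\subseteq\Omega$ of size ${<}\lambda$, for $k\in\N$, whose union $\Phi(U)$ includes $U\cup X$ and has the following property:
\begin{equation}\label{eq:phi}
\text{if a component $D$ of $G-U$ avoids $\Phi(U)$, then $N(D)\subseteq W_k(U)$ for some $k$.}
\end{equation}
Let $(Z_k)$ be an exhaustion of $\hat U=U\cup X$ as in Lemma~\ref{lem:bipartite}. Call a component $D$ of $G-\hat U$ \emph{exceptional} if $(Z_k)$ does not bound $N(D)$. If an exceptional $D$ meets $\Omega$, let $Y_D$ consist of one vertex of $D\cap\Omega$. If not, let $Y_D=N(D)$; this set is small, as $D$ is then a component of $G-\Omega$.

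There are at most $\lambda$ exceptional components. So by \eqref{eq:bound}, the set $\hat U\cup\bigcup_DY_D\subseteq\Omega$ has an exhaustion $(Z'_k)$ that bounds all $Z_k$ and all $Y_D$. By induction, each $Z'_k$ is included in a rankable set $W_k(U)\subseteq\Omega$ of size ${<}\lambda$. A component $D$ of $G-U$ that avoids $\Phi(U)$ is a component of $G-\hat U$. Either it is not exceptional, or $Y_D=N(D)$. In both cases $(Z'_k)$ bounds $N(D)$, which proves \eqref{eq:phi}.

Now apply Lemma~\ref{lem:ladder} to the cardinal $\lambda^+$, with $\Phi_\alpha=\Phi$ for all $\alpha$. Choose $\alpha\in C$ of cofinality $\omega$, and ordinals $\alpha_0<\alpha_1<\cdots$ with limit $\alpha$. Then
\[
W:=U_\alpha=\bigcup_{n\in\N}\Phi(U'_{\alpha_n})=\bigcup_{n,k\in\N}W_k(U'_{\alpha_n})
\]
is a subset of $\Omega$ of size $\lambda$ that includes $X$.

Let $D$ be a component of $G-W$. By smoothness at $\alpha$, we have $N(D)\subseteq U'_{\alpha_n}$ for some $n$. So $D$ is a component of $G-U'_{\alpha_n}$ by \eqref{eq:same}, and it avoids $\Phi(U'_{\alpha_n})$. By \eqref{eq:phi}, some $W_k(U'_{\alpha_n})$ includes $N(D)$. Thus $W$ is a union of countably many rankable sets, and each adhesion set of $W$ lies in one of them. Listing these sets in type $\omega$, we conclude from Lemma~\ref{lem:glue} that $W$ is rankable.
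\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The implication (i)$\Rightarrow$(ii) is part of Lemma~\ref{lem:ranktw}, and (iii)$\Rightarrow$(iv) is trivial. For (iv)$\Rightarrow$(i), apply Proposition~\ref{prop:rank} with $X=\Omega=V$, and then Lemma~\ref{lem:ranktw}.

For (ii)$\Rightarrow$(iii), suppose that an obstruction $H$ of order $\lambda\geq\kappa$ has a partition into small classes, well-ordered so that each class is adjacent to only finitely many earlier classes. For $v\in V(H)$ let $F(v)$ be the union of the class of $v$ and the earlier classes adjacent to that class. Then $F(v)$ is small. If $U\subseteq V(H)$ is closed under $F$, then it is a union of classes, and
\begin{equation}\label{eq:finite}
\text{every vertex $v\notin U$ has neighbours in only finitely many classes inside $U$.}
\end{equation}
Indeed, any such class precedes the class of $v$, as otherwise $v$ would belong to $U$.

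Suppose that $H$ is a $(\lambda,S)$-graph. The ordinals closed under $F$ form a club in $\lambda$, so some $s\in S$ is a limit of such ordinals. Then $s$ is closed under $F$, and every class inside $s$ is bounded below $s$. By \eqref{eq:finite}, the lower neighbours of $s$ are not cofinal in $s$, a contradiction.

Suppose that $H$ is an irreducible $(\lambda,\lambda^+)$-graph $(A,B)$. The closure $U$ of $A$ under $F$ has size $\lambda$, so it consists of at most $\lambda$ classes. By \eqref{eq:finite}, each of the $\lambda^+$ vertices in $B\setminus U$ has infinitely many neighbours in one of these classes. Some class serves $\lambda^+$ of them. As this class has size ${<}\lambda$, this contradicts irreducibility. \qed

\begin{remark}
No order can be omitted from Definition~\ref{def:obs}. Obstructions of all the listed orders exist: for \ref{O2}, apply Lemma~\ref{lem:thin} to $\lambda^+$ copies of $A$. An obstruction of order $\lambda$ does not have tree-width ${<}\lambda$, but it does decompose into parts of size $\lambda$. For \ref{O2}, take the parts $A$ and $A\cup\{b\}$ with $b\in B$. So it has no obstruction of larger order as a minor.
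\end{remark}

\section{Compactness and reflection}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:minmax}]
By Theorem~\ref{thm:main} with $\kappa=\mu^+$, an infinite cardinal $\mu$ satisfies $\tw(G)\leq\mu$ if and only if all obstructions that are minors of $G$ have order at most $\mu$. This gives (a).

For (b), write $\lambda=\mu^+$. As $\tw(G)>\mu$, some obstruction of order at least $\lambda$ is a minor of $G$ with countable branch sets. Its order is exactly $\lambda$ by (a), so it is a $(\lambda,S)$-graph. Let $H$ be induced by the union of its branch sets.

For (c), suppose that $G$ does not have tree-width ${<}\kappa$. Then it has an obstruction of order at least $\kappa$ as a minor with countable branch sets. Every obstruction has regular uncountable size. So these branch sets induce a subgraph of size less than $|G|$, and this subgraph does not have tree-width ${<}\kappa$.
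\end{proof}

Martin's Maximum implies the following reflection principle; see \cite[Chapter~37]{Jech}. For every regular $\chi\geq\aleph_2$ and every stationary set $\mathcal S$ of countable subsets of $H(\chi)$, there is a continuous increasing sequence $(M_\xi)_{\xi<\omega_1}$ of countable elementary submodels of $H(\chi)$, with $M_\xi\in M_{\xi+1}$ for all $\xi$, such that $\{\xi:M_\xi\in\mathcal S\}$ is stationary in $\omega_1$.

\begin{proof}[Proof of Corollary~\ref{cor:MM}]
By Theorem~\ref{thm:main} with $\kappa=\aleph_1$, it suffices to show that every obstruction $K$ of uncountable order $\lambda$ has an obstruction of order $\aleph_1$ as a subgraph. Take a regular $\chi$ with $K\in H(\chi)$. Let $\mathcal S$ be the set of countable $M\prec H(\chi)$ with $K\in M$ for which $K$ has a vertex $v\notin M$ such that no countable element of $M$ includes $N(v)\cap M$.

We show that $\mathcal S$ is stationary. Given a club of countable subsets of $H(\chi)$, choose a finitary function on $H(\chi)$ whose countable closed sets lie in this club, are elementary submodels, and contain $K$. Write $\cl$ for closure under this function.

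If $K$ is a $(\lambda,S)$-graph, choose $v\in S$ with $\cl(v)\cap\lambda=v$, and let $M=\cl(N(v)\cap v)$. Then $v\notin M$. Every countable $Y\in M$ satisfies $\sup(Y\cap\lambda)\in M\cap\lambda\subseteq v$, so $Y$ does not include the cofinal set $N(v)\cap v$. Thus $M\in\mathcal S$.

If $K$ is an irreducible $(\lambda,\lambda^+)$-graph $(A,B)$, then $\cl(A)$ has size $\lambda$. By irreducibility, and as $\lambda$ is uncountable, some $v\in B\setminus\cl(A)$ has only finitely many neighbours in each countable element of $\cl(A)$. Then $M=\cl(N(v))\subseteq\cl(A)$ lies in $\mathcal S$.

Now let $(M_\xi)_{\xi<\omega_1}$ be given by the reflection principle. If $\xi$ is a limit and $M_\xi\in\mathcal S$, then by elementarity there is a witnessing vertex $v$ in $M_{\xi+1}\setminus M_\xi$. For every $\eta<\xi$ the set $M_\eta$ is a countable element of $M_\xi$, so $v$ has a neighbour in $M_\xi\setminus M_\eta$. Apply Lemma~\ref{lem:recognise} with $H_\xi=V(K)\cap M_\xi$ for $\xi>0$.
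\end{proof}

Corollary~\ref{cor:MM} cannot be proved in ZFC. Consistently there are $(\omega_2,S)$-graphs all of whose smaller connected minors have normal spanning trees \cite[Theorem~5.1]{PitzNew}.

\section{Further problems on infinite tree-width}

Theorem~\ref{thm:main} determines $\tw(G)$ for every graph. It does not treat the strict bound `tree-width ${<}\kappa$' when $\kappa$ is singular of uncountable cofinality, and its list of obstructions is not sufficient there. The complete graph on $\kappa$ vertices is too small to have an obstruction of order at least $\kappa$ as a minor. Yet by \ref{R1}, a ranking would partition it into countably many small sets.

\begin{prob}
Are (i) and (ii) of Theorem~\ref{thm:main} equivalent when $\kappa$ is singular of uncountable cofinality? What are the forbidden minors in this case?
\end{prob}

\begin{prob}
Can the irreducible $(\lambda,\lambda^+)$-graphs of singular order in Theorem~\ref{thm:main} be restricted, in ZFC, to those arising from scales?
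\end{prob}

\end{document}
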